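\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\Hf}{\mathscr{H}}
\newcommand{\eH}{\widehat{\mathscr{H}}}
\newcommand{\pH}{\widehat{\mathscr{H}}^{+}}
\newcommand{\Il}[1]{\mathcal{I}^{\mathrm{#1}}_{\lambda}}
\newcommand{\hl}{\widehat{\lambda}}
\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Garnir polynomials, catabolism, and the affine Hecke algebra}
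\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Blasiak's theorem that the Garsia-Procesi module $R_\lambda$ has a $u$-analogue which is a cellular quotient of the polynomial representation of the affine Hecke algebra, with left cells labeled by the $\lambda$-catabolizable tableaux. All five descriptions of this quotient are shown to agree over $\ZZ[u,u^{-1}]$. The main point is that one step of catabolism is the effect, on the canonical basis, of two elementary properties of Garnir polynomials. Both come from the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}

The Garsia-Procesi modules $R_\lambda$, one for each partition $\lambda$ of $n$, are graded $\Sym_n$-equivariant quotients of $R=\QQ[y_1,\dots,y_n]$. The ideal defining $R_\lambda$ can be given by Tanisaki's generators \cite{T}, by the leading forms of the polynomials vanishing on an orbit \cite{GP}, or as the annihilator of the Garnir polynomials of shape $\lambda$ \cite{BG}. The irreducible constituents of $R_\lambda$ are counted by the $\lambda$-catabolizable standard tableaux \cite{La, SW}. Catabolism is a recursion on tableaux, and none of the three descriptions of the ideal suggests it.

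Blasiak \cite{Bl1} connected the two sides by means of the Kazhdan-Lusztig basis of the polynomial representation of the affine Hecke algebra. His main result, \cite[Theorem 7.10]{Bl1}, says that the $u$-analogues of the three descriptions give one submodule. Moreover, this submodule is cellular, and is spanned by the basis elements whose tableaux are not catabolizable.

The proof in \cite{Bl1} establishes inclusions and then compares ranks. Besides positivity of the canonical basis, it uses the dimension theorems of \cite{GP, BG}, Lascoux's standardization map \cite{La, SW} to count the catabolizable tableaux, and the catabolism insertion algorithm \cite{Bl2} to construct paths in the $W$-graph. It also needs a formula for certain basis elements, which is derived by induction from a theorem of Lusztig \cite{L1}. More recently, Carlsson and Chou \cite{CC} and Hanada \cite{Ha} found a monomial basis of $R_\lambda$ adapted to catabolizability. Their work is at $u=1$ and does not concern the canonical basis.

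Here we prove Blasiak's theorem (Theorem \ref{t main}) without counting tableaux and without constructing paths. After recalling the canonical basis (\S\ref{s basis}) and restating catabolism for words (\S\ref{s cat}), we study the annihilator $J_\lambda\subseteq R$ of the Garnir polynomials in \S\ref{s garnir}. Put $m=n-\lambda_1$ and $\hl=(\lambda_2,\lambda_3,\dots)$. We observe that
\begin{itemize}
\item if $f$ is symmetric in $y_m,\dots,y_n$, then $y_nf\in J_\lambda$ if and only if $f\in J_\lambda$;
\item $y_1\cdots y_mf\in J_\lambda$ if and only if $f(y_1,\dots,y_m,0,\dots,0)\in J_{\hl}$.
\end{itemize}
Applied to a canonical basis element, the first statement moves the end of the first row of its tableau to the front of the reading word. The second deletes what is left of that row. Together they perform one catabolism. So the question of which basis elements lie in $J_\lambda$ is answered by the very recursion that defines catabolizability (Proposition \ref{p cat}). As far as we know, this argument is new. It replaces the standardization map, the insertion algorithm, and the theory of catabolizability type. The proof is completed in \S\ref{s main}.

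The other steps are short forms of known arguments, and we prove them in full. The idea of combining positivity with the fact that Tanisaki's generators are canonical basis elements is Blasiak's; Lemma \ref{l elem} obtains this fact without Lusztig's theorem. Lemma \ref{l stable} is due to Knop \cite[\S 9]{Kn}. Lemma \ref{l J} is the part of the Bergeron-Garsia theorem that we need. Proposition \ref{p span} is the Garsia-Procesi recursion, run over $\ZZ[u,u^{-1}]$ so that no question of torsion arises. Proposition \ref{p orbit} follows \cite[Proposition 3.1]{GP} and its adaptation in \cite{Bl1}. Studying $R_\lambda$ one set partition at a time is also the method of \cite{CC}.

We quote without proof only the standard facts about Hecke algebras listed in \S\ref{s basis}, the basic properties of Schensted insertion, and the irreducibility of Specht modules. The one deep fact among these is the nonnegativity of the edge weights $\mu$, and it is used once. Numbered references to \cite{Bl1} are to the January 2010 arXiv version.

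\section{The polynomial representation and its canonical basis}
\label{s basis}

\subsection{}
Put $A=\ZZ[u,u^{-1}]$ and $[n]=\{1,\dots,n\}$. The extended affine Weyl group $W_e$ consists of the bijections $w$ of $\ZZ$ with $w(i+n)=w(i)+n$. It contains $\Sym_n=\langle s_1,\dots,s_{n-1}\rangle$, the translations $y^\alpha\colon i\mapsto i+n\alpha_i$ ($i\in[n]$), and the element $\pi\colon i\mapsto i+1$ of length zero. Its Hecke algebra $\eH$ over $A$ has a standard basis $\{T_w\}$ and a canonical basis $\{C'_w\}$. We write $T_i=T_{s_i}$, so that $(T_i-u)(T_i+u^{-1})=0$ and $C'_{s_i}=T_i+u^{-1}$.

Let $\Hf$ be the subalgebra generated by the $T_i$, $i\in[n-1]$. Let $\pH$ be the subalgebra generated by $\Hf$ and $\pi$, graded by $\deg T_i=0$ and $\deg\pi=1$. It is also generated by $\Hf$ and the commuting Bernstein generators
\[
Y_1=\pi T_{n-1}\cdots T_1,\qquad Y_{i+1}=T_i^{-1}Y_iT_i^{-1}.
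\]
Put $e^+=C'_{w_0}$, where $w_0$ is the longest element of $\Sym_n$, so that $T_ie^+=ue^+$. Our object of study is the module
\[
M=M_n=\pH e^+\cong \pH\otimes_{\Hf}Ae^+ .
\]
By the Bernstein presentation \cite{L2}, the map $f\mapsto fe^+$ identifies $A[Y_1,\dots,Y_n]$ with $M$, and the $T_i$ act on polynomials by
\begin{equation}\label{e T}
T_i(f)=uf+(uY_{i+1}-u^{-1}Y_i)\,\frac{f-s_if}{Y_i-Y_{i+1}} .
\end{equation}
Thus $T_i(f)=uf$ if and only if $s_if=f$, and in this case
\begin{equation}\label{e Tinv}
T_i^{-1}(f)=u^{-1}f,\qquad T_i^{-1}(Y_if)=uY_{i+1}f .
\end{equation}
We set $M_0=A$. Putting $u=1$ and $Y_i=y_i$ maps $M$ to $R$. There $T_i$ acts as $s_i$, and
\begin{equation}\label{e pi}
(\pi f)(y_1,\dots,y_n)=y_1f(y_2,\dots,y_n,y_1).
\end{equation}

\subsection{}
A \emph{word} is a finite sequence $\alpha$ of nonnegative integers. We write $|\alpha|$ for the sum of its letters, and $\alpha\pm1$ for the result of adding $\pm1$ to each letter. On words of length $n$, $s_i$ exchanges the letters in positions $i$ and $i+1$, and
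\[
\pi\alpha=(\alpha_n+1,\alpha_1,\dots,\alpha_{n-1}).
\]
Let $x_\alpha$ and $w_\alpha$ be the shortest and longest elements of the coset $y^\alpha\Sym_n$. The elements $t_\alpha=T_{x_\alpha}e^+$ form an $A$-basis of $M$, as do the elements $C_\alpha=C'_{w_\alpha}$. The bar-involution of $\eH$ preserves $M$, fixes $e^+$, and commutes with the action of $\pi$ and of the $C'_{s_i}$. The following facts are standard; see \cite{KL, D}, and \cite{Kn} for this particular module.
\begin{itemize}
\item[(K1)] We have $\pi t_\alpha=t_{\pi\alpha}$. Also $T_it_\alpha=t_{s_i\alpha}$ if $\alpha_i>\alpha_{i+1}$, and $T_it_\alpha=ut_\alpha$ if $\alpha_i=\alpha_{i+1}$. At $u=1$, $t_\alpha$ becomes the monomial $y^\alpha$.
\item[(K2)] $C_\alpha$ is the unique bar-invariant element of $t_\alpha+\sum_\beta u^{-1}\ZZ[u^{-1}]\,t_\beta$. It involves only those $t_\beta$ with $x_\beta\le x_\alpha$ in the Bruhat order. It is homogeneous of degree $|\alpha|$, and $\pi C_\alpha=C_{\pi\alpha}$.
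\item[(K3)] If $\alpha_i\le\alpha_{i+1}$, then $T_iC_\alpha=uC_\alpha$, so the polynomial $C_\alpha$ is fixed by $s_i$. If $\alpha_i>\alpha_{i+1}$, then
\[
C'_{s_i}C_\alpha=\sum_{\beta:\ \beta_i\le\beta_{i+1}}\mu(\beta,\alpha)\,C_\beta ,
\]
where the $\mu(\beta,\alpha)$ are integers, and $\mu(s_j\alpha,\alpha)=1$ whenever $s_j\alpha\ne\alpha$.
\item[(K4)] The integers $\mu(\beta,\alpha)$ are nonnegative \cite{KL2, EW}.
\end{itemize}
Let $c_\alpha\in R$ be the value of $C_\alpha$ at $u=1$. The $c_\alpha$ form a basis of $R$.

Draw an edge $\alpha\to\beta$ if $C_\beta$ occurs in $\pi C_\alpha$ or in some $C'_{s_i}C_\alpha$. Write $\beta\preceq\alpha$ if there is a directed path from $\alpha$ to $\beta$. The equivalence classes of this preorder are the \emph{left cells}. A submodule is \emph{cellular} if it is spanned by a set of the $C_\alpha$; the sets that occur are those closed downward under $\preceq$.

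Let $P(\alpha)$ be the Schensted insertion tableau of $\alpha$. Words with the same insertion tableau are connected by the Knuth transformations
\[
bac\leftrightarrow bca\quad(a<b\le c),\qquad acb\leftrightarrow cab\quad(a\le b<c);
\]
see \cite{F}. In both cases the two words differ by some $s_j$, and each has a weak ascent in a position where the other has a strict descent. By (K3) they are joined by edges in both directions. Hence \emph{words with the same insertion tableau lie in the same left cell}.

\subsection{}
We need two computations with the canonical basis.

\begin{lemma}\label{l stable}
The polynomial $c_\alpha(0,y_1,\dots,y_{n-1})$ equals $c_\beta$ if $\alpha=0\beta$, and is zero if $\alpha_1>0$.
\end{lemma}

\begin{proof}
The case $n=1$ is trivial, so let $n\ge2$. Define an $A$-linear map $\theta\colon M_n\to M_{n-1}$ by $\theta(t_{0\beta})=t_\beta$, and $\theta(t_\alpha)=0$ if $\alpha_1>0$. At $u=1$ this is the substitution in the statement. Its kernel is $\pi M_n$, which is bar-stable and contains the $C_\alpha$ with $\alpha_1>0$. From (K1),
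\[
\theta\, C'_{s_{i+1}}=C'_{s_i}\theta\quad(1\le i\le n-2),\qquad \theta\, C'_{s_1}\pi=\pi\theta .
\]
For the second identity, note that $C'_{s_1}\pi$ sends $t_{0\delta a}$ to $t_{0(a+1)\delta}+u^{-1}t_{(a+1)0\delta}$, and that both sides kill $t_\alpha$ if $\alpha_1>0$.

Apply all products of $C'_{s_1}\pi,C'_{s_2},\dots,C'_{s_{n-1}}$ to $e^+$. The resulting vectors are bar-invariant, and their images under $\theta$ are bar-invariant and span $M_{n-1}$. These vectors and $\ker\theta$ therefore span $M_n$, and so $\theta$ commutes with the bar-involution. Now (K2) gives $\theta(C_{0\beta})=C_\beta$.
\end{proof}

\begin{lemma}\label{l elem}
Let $1\le d\le k\le n$ and $\omega=0^{k-d}1^d0^{n-k}$. Then $C_\omega$ is a unit of $A$ times the elementary symmetric polynomial $e_d(Y_1,\dots,Y_k)$.
\end{lemma}

\begin{proof}
Let $U$ be the span of the squarefree monomials of degree $d$ in $Y_1,\dots,Y_k$. By \eqref{e T} it is stable under $T_1,\dots,T_{k-1}$. Since $\pi=Y_1T_1^{-1}\cdots T_{n-1}^{-1}$, \eqref{e Tinv} shows that $\pi^de^+$ is a power of $u$ times $Y_1\cdots Y_d$, so it lies in $U$.

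The coset $y^\omega\Sym_n$ contains an element $v\pi^d$ with $v\in\Sym_k$, and everything below this element in the Bruhat order has the same form. Hence $C_\omega\in U$ by (K2). By (K3), $C_\omega$ is symmetric in $Y_1,\dots,Y_k$, so it is a scalar multiple of $e_d(Y_1,\dots,Y_k)$. The scalar is a unit because $C_\omega$ belongs to a basis of $M$.
\end{proof}

\section{Catabolism}
\label{s cat}

\subsection{}
From now on $\lambda$ is a partition of $n$ with $\ell$ parts and conjugate $\lambda'$. As above, $m=n-\lambda_1$ and $\hl=(\lambda_2,\dots,\lambda_\ell)$. Tableaux are drawn in English notation, so the row reading word ends with the first row.

Given a word $\alpha$ of length $n$, factor the row reading word of $P(\alpha)$ as
\begin{equation}\label{e factor}
\sigma\,\tau\,\rho,
\end{equation}
where $\rho$ is the part of the first row to the right of column $\lambda_1$ (possibly empty) and $\tau$ has length $\lambda_1$. The zeros of a tableau all lie in its first row, so the letters of $\sigma$ are positive.

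\begin{definition}\label{d cat}
The word $\alpha$ is \emph{$\lambda$-catabolizable} if $\tau=0^{\lambda_1}$ and the word $\rho\,(\sigma-1)$ is $\hl$-catabolizable. The empty word is $\emptyset$-catabolizable.
\end{definition}

\subsection{}
We check that this is the notion used in \cite[\S 5.3]{Bl1}. There an element $w\in W_e$ is recorded by its \emph{affine word}, whose $i$-th letter is $n+1-w^{-1}(i)$, and $P(w)$ is the insertion tableau of this word. Put $l_r=\lambda_1+\dots+\lambda_{r-1}$. The Garnir tableau $G_\lambda$ has the entries $(r-1)n+l_r+j$, $j\in[\lambda_r]$, in row $r$. Its row reading word is denoted $g_\lambda$.

A tableau is \emph{$(G_\lambda,1^\ell)$-row catabolizable} if the following step can be carried out for $r=1,\dots,\ell$ in turn. The first row of the current tableau must begin with row $r$ of $G_\lambda$. Delete these entries, add $n$ to the rest of the first row, place the result in front of the reading word of the other rows, and insert.

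Let $\std(\alpha)$ be the permutation that numbers the letters of $\alpha$ in increasing order, with ties broken from left to right. The element $w_\alpha$ sends $1,\dots,n$ to the numbers $i+n\alpha_i$ taken in decreasing order. Its affine word is therefore $n\alpha+\std(\alpha)$. In particular, $g_\lambda$ is the affine word of $w_\zeta$, where
\[
\zeta=(\ell-1)^{\lambda_\ell}\cdots1^{\lambda_2}\,0^{\lambda_1}.
\]

\begin{lemma}\label{l dictionary}
The tableau $P(w_\alpha)$ is $(G_\lambda,1^\ell)$-row catabolizable if and only if $\alpha$ is $\lambda$-catabolizable.
\end{lemma}

\begin{proof}
For a word $\beta$ of length $n-l_r$, let $[\beta]_r$ be the word obtained by adding $(r-1)n+l_r$ to each letter of $n\beta+\std(\beta)$. The affine word of $w_\alpha$ is $[\alpha]_1$. Since $[\beta]_r$ has the same relative order as $\std(\beta)$, its insertion tableau has reading word $[\sigma\tau\rho]_r$. Here $\sigma\tau\rho$ is the factorization \eqref{e factor} for $\beta$ and $(\lambda_r,\dots,\lambda_\ell)$.

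Step $r$ can be carried out on this tableau exactly when $\tau=0^{\lambda_r}$. We claim that the word it then inserts is $[\rho\,(\sigma-1)]_{r+1}$; the lemma follows by induction. The multiples of $n$ are as required, and $\tau$ carries the $\lambda_r$ smallest labels of $\std(\sigma\tau\rho)$. It remains to see that the other labels keep their relative order. A letter $a$ of $\rho$ is numbered before a letter $b$ of $\sigma$ in $\sigma\tau\rho$ when $a<b$, and in $\rho\,(\sigma-1)$ when $a\le b-1$. These conditions are the same.
\end{proof}

\section{The annihilator of the Garnir polynomials}
\label{s garnir}

\subsection{}
A set partition $B$ of $[n]$ has \emph{type} $\lambda$ if its block sizes are the column lengths of $\lambda$. It then has $\lambda_1$ blocks. Let $\Sym_B$ be the group of permutations preserving each block. The \emph{Garnir polynomial} $\Delta_B$ is the product of the $y_a-y_b$ over all $a<b$ lying in a common block. Its degree is $n(\lambda)=\sum_j\binom{\lambda'_j}{2}=|\zeta|$.

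Let $\phi_B$ be the linear functional on $R$ that takes $y^\alpha$ to the coefficient of $y^\alpha$ in $\Delta_B$. Equivalently, $\phi_B(f)$ is the constant term of the polynomial $\Delta_B^{-1}\sum_{w\in\Sym_B}\sgn(w)\,wf$. Thus
\begin{equation}\label{e phi}
\phi_B(sf)=-\phi_B(f),\qquad \phi_B(ef)=0
\end{equation}
for any transposition $s\in\Sym_B$ and any $\Sym_B$-invariant $e$ without constant term. Define
\[
J_\lambda=\{f\in R:\ \phi_B(hf)=0\text{ for all $h\in R$ and all $B$ of type }\lambda\}.
\]
This is a homogeneous, $\Sym_n$-stable ideal. For $n=0$ it is the zero ideal of $\QQ$.

Put $d_\lambda(j)=\lambda'_1+\dots+\lambda'_j-j$ for $0\le j\le n$; these numbers are nonnegative. The Tanisaki generators are indexed by the pairs $(d,k)$ satisfying
\begin{equation}\label{e tanisaki}
1\le d\le k\le n,\qquad d>d_\lambda(n-k).
\end{equation}
This is the first of the equivalent conditions listed in \cite[Proposition 7.8]{Bl1}.

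For $i\in[\ell]$, let $\lambda^{(i)}$ be the partition obtained from $\lambda$ by lowering $\lambda_i$ by one and sorting. This shortens column number $\lambda_i$ and no other. The multinomial coefficients $N_\lambda=n!/(\lambda_1!\cdots\lambda_\ell!)$ satisfy $N_\lambda=\sum_iN_{\lambda^{(i)}}$.

\begin{lemma}\label{l J}
\leavevmode
\begin{itemize}
\item[(a)] If $(d,k)$ satisfies \eqref{e tanisaki}, then $e_d(y_1,\dots,y_k)\in J_\lambda$.
\item[(b)] $\dim R/J_\lambda\ge N_\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $B$, and let $X$ be the union of its blocks that are contained in $[k]$. There are at most $n-k$ other blocks, and they contain all $n-k$ elements greater than $k$. Hence $|[k]\setminus X|\le d_\lambda(n-k)<d$. So each nonzero term of
\[
e_d(y_1,\dots,y_k)=\sum_a e_a(y_X)\,e_{d-a}(y_{[k]\setminus X})
\]
has $a>0$, and \eqref{e phi} applies.

(b) Write $\bar R=R/J_\lambda$ and fix $i\in[\ell]$. Consider the map
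\[
\QQ[y_1,\dots,y_{n-1}]\to y_n^{i-1}\bar R/y_n^i\bar R,\qquad f\mapsto y_n^{i-1}f .
\]
By induction on $n$, it is enough to show that its kernel is contained in $J_{\lambda^{(i)}}$. So suppose that $y_n^{i-1}(f+y_nf')\in J_\lambda$ for some $f'\in R$.

Let $B'$ be a set partition of $[n-1]$ of type $\lambda^{(i)}$, and let $p\ge i$ be the length of column number $\lambda_i$ of $\lambda$. Adjoin $n$ to a block of size $p-1$ (or as a new block, if $p=1$) to obtain $B$ of type $\lambda$. As a polynomial in $y_n$, $\Delta_B$ has leading term $\pm y_n^{p-1}\Delta_{B'}$. Therefore, for every $h\in\QQ[y_1,\dots,y_{n-1}]$,
\[
\pm\phi_{B'}(hf)=\phi_B\big(y_n^{p-1}h\,(f+y_nf')\big)=0. \qedhere
\]
\end{proof}

\subsection{}
The next lemma is the source of catabolism.

\begin{lemma}\label{l key}
Let $f\in R$.
\begin{itemize}
\item[(a)] Suppose that $m\ge1$ and that $f$ is symmetric in $y_m,\dots,y_n$. Then $y_nf\in J_\lambda$ if and only if $f\in J_\lambda$.
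\item[(b)] $y_1\cdots y_mf\in J_\lambda$ if and only if $f(y_1,\dots,y_m,0,\dots,0)\in J_{\hl}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose $y_nf\in J_\lambda$. By symmetry, $y_af\in J_\lambda$ for all $a\ge m$. Given $B$ of type $\lambda$, two of the $\lambda_1+1$ indices $m,\dots,n$ lie in the same block, say $a$ and $b$. Let $s$ be their transposition. Since $sf=f$, \eqref{e phi} gives
\[
2\phi_B(hf)=\phi_B\big((h-sh)f\big)\qquad\text{for all }h\in R.
\]
The right side vanishes, because $y_a-y_b$ divides $h-sh$ and $(y_a-y_b)f\in J_\lambda$. Thus $f\in J_\lambda$. The converse is trivial.

(b) Each monomial of $\Delta_B$ omits one variable from every block. So if some block of $B$ is contained in $[m]$, then $\phi_B$ kills all multiples of $y_1\cdots y_m$. Otherwise each block contains exactly one of the $\lambda_1$ indices $m+1,\dots,n$. Deleting them leaves a set partition $\widehat B$ of $[m]$ of type $\hl$, and every such set partition arises in this way. The terms of $\Delta_B$ divisible by $y_1\cdots y_m$ then add up to $\pm y_1\cdots y_m\Delta_{\widehat B}$. Hence
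\[
\phi_B(y_1\cdots y_m\,hf)=\pm\phi_{\widehat B}\big((hf)(y_1,\dots,y_m,0,\dots,0)\big)
\]
for all $h\in R$, and the claim follows.
\end{proof}

\subsection{}
We now decide in two ways which of the $c_\alpha$ belong to $J_\lambda$.

\begin{proposition}\label{p path}
We have $c_\alpha\notin J_\lambda$ if and only if $\zeta\preceq\alpha$.
\end{proposition}

\begin{proof}
Let $B_0$ be the partition of $[n]$ into consecutive intervals of sizes $\lambda'_1,\lambda'_2,\dots$. Let $\gamma$ be the word that reads $p-1,\dots,1,0$ on each interval of size $p$. This is the column reading word of $P(\zeta)$, so $\gamma$ and $\zeta$ lie in the same left cell.

Suppose $\phi_{B_0}(c_\beta)\ne0$. Then $|\beta|=n(\lambda)$, and by (K3) and \eqref{e phi} the word $\beta$ strictly decreases on each block of $B_0$. This forces $\beta=\gamma$. Hence $\phi_{B_0}$ is a nonzero multiple of the functional that extracts the coefficient of $c_\gamma$.

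The $\phi_B$ are, up to sign, the translates of $\phi_{B_0}$ under $\Sym_n$. The algebra of operators on $R$ generated by $\Sym_n$ and the $y_i$ is also generated by $\pi$ and the $1+s_i$. So $c_\alpha\notin J_\lambda$ if and only if $c_\gamma$ occurs in $hc_\alpha$ for some product $h$ of the operators $\pi$ and $1+s_i$. By (K2)--(K4), the matrices of these operators in the basis $\{c_\beta\}$ have nonnegative entries, and their positive entries correspond to the edges of our graph. Such an $h$ therefore exists exactly when there is a path from $\alpha$ to $\gamma$.
\end{proof}

\begin{proposition}\label{p cat}
We have $c_\alpha\notin J_\lambda$ if and only if $\alpha$ is $\lambda$-catabolizable.
\end{proposition}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. By Proposition \ref{p path}, the first condition depends only on $P(\alpha)$, as does the second. So we may assume that $\alpha=\sigma\tau\rho$ is a row reading word, factored as in \eqref{e factor}. Let $r$ be the length of $\rho$ and put $\beta=\rho\,(\sigma-1)$. Then
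\[
\pi^r\alpha=(\rho+1)\,\sigma\,\tau=\pi^m(\tau\beta).
\]

For $0\le i<r$, the last $\lambda_1+1$ letters of $\pi^i\alpha$ are consecutive entries of the first row of $P(\alpha)$, so they weakly increase. By (K3), the polynomial $f=c_{\pi^i\alpha}$ is symmetric in $y_m,\dots,y_n$. By \eqref{e pi}, $\pi f$ is obtained from $y_nf$ by permuting the variables. Lemma \ref{l key}(a) now shows that $f\in J_\lambda$ if and only if $\pi f\in J_\lambda$. Consequently $c_\alpha\in J_\lambda$ if and only if $J_\lambda$ contains
\[
\pi^rc_\alpha=\pi^mc_{\tau\beta}=y_1\cdots y_m\;c_{\tau\beta}(y_{m+1},\dots,y_n,y_1,\dots,y_m).
\]
By Lemma \ref{l key}(b), this holds if and only if $c_{\tau\beta}(0,\dots,0,y_1,\dots,y_m)\in J_{\hl}$. By Lemma \ref{l stable}, applied $\lambda_1$ times, this last polynomial is $c_\beta$ if $\tau=0^{\lambda_1}$, and is zero otherwise.

Thus $c_\alpha\notin J_\lambda$ if and only if $\tau=0^{\lambda_1}$ and $c_\beta\notin J_{\hl}$. This is the recursion of Definition \ref{d cat}.
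\end{proof}

\begin{example}
Let $\lambda=(2,2)$ and $\alpha=1001$. Then $\sigma=1$, $\tau=00$, $\rho=1$, and $\beta=10$. The polynomial $c_\alpha=y_1(y_2+y_3+y_4)$ is symmetric in its last three variables, and $\pi c_\alpha=y_1y_2(y_1+y_3+y_4)$. Dividing by $y_1y_2$ and setting $y_3=y_4=0$ leaves $y_1=c_\beta$, which lies in $J_{(2)}=(y_1,y_2)$. Hence $c_\alpha\in J_\lambda$. Correspondingly, $10$ is not $(2)$-catabolizable.
\end{example}

\section{The Garsia-Procesi modules as cellular quotients}
\label{s main}

\subsection{}
Let $\Il{T}$ be the submodule of $M$ generated by the $e_d(Y_1,\dots,Y_k)$ with $(d,k)$ as in \eqref{e tanisaki}. It is in particular an ideal of $A[Y_1,\dots,Y_n]$. The restriction $d\le k$ can be dropped, since the polynomial is zero for $d>k$.

\begin{proposition}\label{p span}
The $A$-module $M/\Il{T}$ can be generated by $N_\lambda$ elements.
\end{proposition}

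\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write $I=\Il{T}$. Take $j,k\ge0$ with $j+k=n-1$, and abbreviate $E_d=e_d(Y_1,\dots,Y_k)$. By definition, $E_d\in I$ for $d>d_\lambda(j+1)$, and
\[
e_d(Y_1,\dots,Y_{k+1})=E_d+Y_{k+1}E_{d-1}\in I\qquad\text{for }d>d_\lambda(j).
\]
Applying $u^jT_{n-1}^{-1}\cdots T_{k+1}^{-1}$ and using \eqref{e Tinv}, we get
\begin{equation}\label{e rel1}
E_d+u^{2j}Y_nE_{d-1}\in I\qquad\text{for }d>d_\lambda(j).
\end{equation}
If $d\ge d_\lambda(j)$ and $r\ge0$, it follows that $Y_n^rE_d$ is congruent modulo $I$ to a unit times $E_{d+r}$. For $r=\lambda'_{j+1}$ we have $d+r>d_\lambda(j+1)$, and so
\begin{equation}\label{e rel2}
Y_n^{\lambda'_{j+1}}E_d\in I\qquad\text{for }d\ge d_\lambda(j).
\end{equation}

The case $j=d=0$ of \eqref{e rel2} says that $Y_n^\ell\in I$. Thus $M/I$ is filtered with quotients
\[
Q_i=(Y_n^{i-1}M+I)/(Y_n^iM+I),\qquad i\in[\ell].
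\]
The map $M_{n-1}\to Q_i$, $f\mapsto Y_n^{i-1}f$, is surjective and commutes with $T_1,\dots,T_{n-2}$ and $Y_1,\dots,Y_{n-1}$. We claim that it kills each generator $E_d$, $d>d_{\lambda^{(i)}}(j)$, of $\mathcal I^{\mathrm T}_{\lambda^{(i)}}$. If $j<\lambda_i$, then $d>d_\lambda(j)$, and \eqref{e rel1} gives $E_d\in Y_nM+I$. If $j\ge\lambda_i$, then $d\ge d_\lambda(j)$ and $\lambda'_{j+1}\le i-1$, so \eqref{e rel2} gives $Y_n^{i-1}E_d\in I$. This proves the claim. By induction $Q_i$ is generated by $N_{\lambda^{(i)}}$ elements, and these numbers add up to $N_\lambda$.
\end{proof}

\subsection{}
\label{ss orbit}
Let $\eta$ be a composition whose parts are those of $\lambda$ in some order. Let $\mathbf a=(a_1,\dots,a_\ell)$ be integers such that the intervals $[a_i-\eta_i,a_i]$ are disjoint. The $i$-th \emph{segment} is the sequence
\[
u^{2a_i},\ u^{2(a_i-1)},\ \dots,\ u^{2(a_i-\eta_i+1)}.
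\]
Let $\pH_\eta\subseteq\pH$ be generated by all the $Y_j$ and the $T_i$ with $s_i$ in the Young subgroup $\Sym_\eta$. It has a module of rank one on which these $T_i$ act by $u$ and $(Y_1,\dots,Y_n)$ acts by the concatenation of the segments. Let $M_{\eta,\mathbf a}$ be the induced $\pH$-module, which is free of rank $N_\lambda$ over $A$.

As in \cite{Bl1}, we assume that $M_{\eta,\mathbf a}$ is irreducible; this is understood over $\QQ(u)$. Let $v^+\in M_{\eta,\mathbf a}$ be a nonzero vector with $T_iv^+=uv^+$ for all $i\in[n-1]$. The top-degree components of the elements of $\ann v^+\subseteq\pH$ span a left ideal $\gr(\ann v^+)$. Put $\Il{o}=\gr(\ann v^+)e^+$.

\begin{proposition}\label{p orbit}
The $A$-module $M/\Il{o}$ has rank $N_\lambda$, and $\Il{T}\subseteq\Il{o}$.
\end{proposition}

\begin{proof}
Let $K$ be the kernel of the module map $M\to M_{\eta,\mathbf a}$ given by $he^+\mapsto hv^+$. If $h\in\ann v^+$ has top-degree component $h'$, then $h'e^+$ is zero or is the leading form of $he^+\in K$. Conversely, a polynomial in $K$, viewed as an element of $\pH$, lies in $\ann v^+$. So $\Il{o}$ is spanned by the leading forms of the polynomials in $K$, and $M/\Il{o}$ has the same rank as $M/K$. By irreducibility this rank is $N_\lambda$.

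The module $M_{\eta,\mathbf a}$ has the basis $T_w\otimes1$, with $w$ minimal in $w\Sym_\eta$. The Bernstein relations give
\[
Y_iT_w\in T_wY_{w^{-1}(i)}+\sum_{v<w}T_v\,A[Y_1,\dots,Y_n].
\]
Hence the $Y_i$ act triangularly, and their tuples of diagonal entries are the shuffles of the segments. These tuples are distinct, so the $Y_i$ are simultaneously diagonalizable over $\QQ(u)$. Any polynomial vanishing at all the shuffles therefore lies in $K$.

Let $(d,k)$ satisfy \eqref{e tanisaki} and put $j=n-k$. The first $k$ entries of every shuffle include the first $\max(\eta_i-j,0)$ entries of the $i$-th segment, for each $i$. Call these values $z_1,\dots,z_p$. Their number is $p=n-(\lambda'_1+\dots+\lambda'_j)=k-d_\lambda(j)$. At every shuffle, the power series
\[
\frac{(1+Y_1q)\cdots(1+Y_kq)}{(1+z_1q)\cdots(1+z_pq)}
\]
thus becomes a polynomial in $q$ of degree $d_\lambda(j)<d$. Its coefficient of $q^d$ lies in $K$ and has leading form $e_d(Y_1,\dots,Y_k)$.
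\end{proof}

\subsection{}
Let $\Gamma_{G_\lambda}$ be the left cell of $C'_{g_\lambda}=C_\zeta$. For $h\in\pH$ and $v\in M$, let $\langle h,v\rangle_\lambda$ be the coefficient of $C_\zeta$ in $hv$. We can now prove the theorem.

\begin{theorem}[{Blasiak \cite[Theorem 7.10]{Bl1}}]\label{t main}
With $M_{\eta,\mathbf a}$ and $v^+$ as in \S\ref{ss orbit}, the following five subsets of $\pH e^+$ coincide:
\begin{itemize}
\item[(i)] $\Il{o}=\gr(\ann v^+)e^+$;
\item[(ii)] $\Il{T}=\pH\{e_d(Y_1,\dots,Y_k):(d,k)\text{ satisfies \eqref{e tanisaki}}\}e^+$;
\item[(iii)] $\Il{pair}=\{v\in\pH e^+:\langle\pH,v\rangle_\lambda=0\}$;
\item[(iv)] $\Il{cell}$, the largest cellular submodule that does not contain $\Gamma_{G_\lambda}$;
\item[(v)] $\Il{cat}$, the $A$-span of the $C'_w\in\pH e^+$ for which $P(w)$ is not $(G_\lambda,1^\ell)$-row catabolizable.
\end{itemize}
\end{theorem}

\begin{proof}
Put $D=\{\alpha:\zeta\preceq\alpha\}$, so that $\Il{cell}$ is spanned by the $C_\alpha$ with $\alpha\notin D$. By Propositions \ref{p path} and \ref{p cat}, $D$ is the set of $\lambda$-catabolizable words. Lemma \ref{l dictionary} now gives $\Il{cell}=\Il{cat}$.

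Next we compare $\Il{T}$ with $\Il{cell}$. By Lemma \ref{l elem}, each generator of $\Il{T}$ is a unit times some $C_\omega$. By Lemma \ref{l J}(a) we have $c_\omega\in J_\lambda$, so $\omega\notin D$ by Proposition \ref{p path}. Thus $\Il{T}\subseteq\Il{cell}$, and $M/\Il{T}$ maps onto the free module $M/\Il{cell}$ of rank $|D|$. Proposition \ref{p path} also shows that the $c_\alpha$ with $\alpha\in D$ span $R/J_\lambda$. By Lemma \ref{l J}(b) and Proposition \ref{p span},
\[
N_\lambda\le\dim R/J_\lambda\le|D|\le N_\lambda .
\]
Hence the $c_\alpha$ with $\alpha\in D$ are a basis of $R/J_\lambda$, and the remaining $c_\alpha$ span $J_\lambda$. A surjection from a module with $N_\lambda$ generators onto a free module of rank $N_\lambda$ is an isomorphism, so $\Il{T}=\Il{cell}$.

By Proposition \ref{p orbit}, $\Il{o}/\Il{T}$ is a submodule of rank zero in the free module $M/\Il{T}$. Therefore $\Il{o}=\Il{T}$.

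It remains to treat $\Il{pair}$, which plainly contains $\Il{cell}$. Let $\psi$ be the functional on $R$ that extracts the coefficient of $c_\zeta$. It is nonzero, is supported in degree $n(\lambda)$, and vanishes on $J_\lambda$. In that degree $J_\lambda$ is the common kernel of the $\phi_B$, so $\psi$ lies in their span. As an $\Sym_n$-module this span is isomorphic to the span of the $\Delta_B$, which is the irreducible Specht module of shape $\lambda$ \cite{S}. So every $\phi_B$ is a linear combination of translates of $\psi$. It follows that every element of $\Il{pair}$ specializes at $u=1$ to an element of $J_\lambda$.

If $\Il{pair}\ne\Il{cell}$, then $\Il{pair}$ contains a nonzero element $\sum_{\alpha\in D}b_\alpha C_\alpha$ with $b_\alpha\in A$. Dividing it by a power of $u-1$ keeps it in $\Il{pair}$, so we may assume that some $b_\alpha$ is nonzero at $u=1$. Its specialization then contradicts the independence of the $c_\alpha$, $\alpha\in D$, modulo $J_\lambda$. Hence $\Il{pair}=\Il{cell}$.
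\end{proof}

\begin{remark}
At $u=1$ the proof shows that $J_\lambda$ is the Tanisaki ideal, so that $R/J_\lambda=R_\lambda$, and that the $c_\alpha$ with $\alpha$ $\lambda$-catabolizable form a basis of $R_\lambda$. That there are $N_\lambda$ such words was an input in \cite{Bl1}, where it came from the standardization map. Here it is a consequence.
\end{remark}

\end{document}
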